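\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Ex-Post Fairness of Truthful, SD-Envy-Free Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a lottery over allocations of indivisible goods can be truthful and also fair both before and after it is drawn. Absent incentives, there is always a lottery that is ex-ante envy-free in the sense of stochastic dominance (SD) and ex-post envy-free up to one good. This guarantee cannot be obtained truthfully. With $n$ additive agents, a mechanism that allocates all goods, is truthful in expectation, and is SD-envy-free must sometimes leave envy of order $\sqrt n$ goods. Equal division attains this order, so the bound is tight. The proof shows that, with enough goods, every such mechanism is close to equal division whenever the agents disagree only within a certain stretch of their rankings. We also show that the fully ordinal version of the guarantee can be obtained truthfully if and only if there are at most two agents.
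\end{abstract}

\section{Introduction}

We study the division of indivisible goods by lottery when preferences are private and money cannot be used. A lottery can be judged at two moments. Before the draw, no agent should prefer another agent's chances to their own. After the draw some envy is unavoidable, but it should be small. \textit{We ask how small ex-post envy can be made by a mechanism that is free of envy ex ante and gives agents no reason to lie.}

When preferences are known, both goals can be met. \citet{AFSV} construct a lottery that is ex-ante envy-free in the sense of stochastic dominance (SD-envy-free) and whose every outcome is envy-free up to one good (EF1). This is known as the ``best of both worlds'' guarantee. Their lottery implements the probabilistic serial rule, which agents can manipulate \citep{Kojima}. For two agents, \citet{BuTao} obtain the same guarantee with a mechanism that is truthful in expectation. For more agents, they obtain truthful mechanisms with weaker ex-post guarantees. To our knowledge, it was not known whether the best of both worlds can be had truthfully with three or more agents, or even whether envy can be bounded by a constant number of goods. See Table~\ref{tab}.

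\begin{table}[htbp]
\centering\small
\caption{Ex-post guarantees of SD-envy-free lotteries}\label{tab}
\begin{tabular}{llll}
\toprule
Source & Agents & Truthful & Ex-post envy\\
\midrule
\citet{AFSV} & any $n$ & no & one good\\
\citet{BuTao} & $n=2$ & yes & one good\\
Random consensus partition (Section~\ref{sec:bench}) & any $n$ & yes & $O(\sqrt n)$ goods\\
Theorem~\ref{thm:main} (every mechanism) & large $n$ & yes & $\Omega(\sqrt n)$ goods\\
\bottomrule
\end{tabular}
\end{table}

In our model, $n$ risk-neutral agents have additive valuations, and every good must be allocated. The mechanism may use the reported cardinal values in any way. We impose no efficiency, symmetry, continuity, or computational requirement.

The benchmark is equal division, which gives every agent every good with probability $1/n$. It is truthful because these probabilities ignore the reports, and it can be implemented with envy of $O(\sqrt n)$ goods. One would expect to do better by tilting each agent's probabilities toward the goods they like. \textit{Our main result is that no truthful, SD-envy-free mechanism improves on the order $\sqrt n$.}

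The result rests on a limit to how much tilting is possible. Suppose that two groups of agents disagree only about the goods in positions $t$ and $t+1$ of their rankings. A mechanism may let them trade probability shares of these two goods. We show that the volumes of these trades, summed over all positions $t$, are at most one. With many goods, there is therefore a long window of positions in which such trades are negligible. We then show that \emph{all} trade is negligible at every profile whose disagreements are confined to that window, however complicated they are. Placing an instance of high discrepancy in the window forces large ex-post envy.

The same argument gives sharper conclusions for envy of one good. The lottery of \citet{AFSV} is in fact EF1 for all valuations consistent with the reported rankings. We show that this guarantee can be obtained truthfully if and only if $n\le2$. Ordinary EF1 is already impossible for every even $n\ge32$.

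Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:bench} describes two benchmarks. Section~\ref{sec:main} states the main result and the rigidity theorem behind it. Section~\ref{sec:two} analyzes profiles with two types, and Section~\ref{sec:ef1} treats envy of one good. Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

\section{Literature Review}\label{sec:lit}

The closest work concerns truthful allocation of indivisible goods. \citet{ABCM} show that deterministic truthful mechanisms cannot guarantee EF1, even for two agents. \citet{BuTao} turn to truthfulness in expectation. They obtain EF1 for two agents. For three agents, they eliminate envy by adding one good and removing one, and for $n$ agents by adding and removing a number of goods that depends only on $n$. They also show that equal division cannot always be implemented with EF1 outcomes for three agents. That obstruction concerns one rule, whereas ours applies to all truthful, SD-envy-free rules. The instance in our Proposition~\ref{prop:sd} is an $n$-agent analogue of theirs. A parallel line of work studies the maximin share instead of envy. There, \citet{BFM} and \citet{MTW} give truthful mechanisms, the latter with a constant guarantee, and \citet{BF} give upper bounds.

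A second strand studies incentives and envy-freeness in random assignment. The impossibility results of \citet{BM}, \citet{Kojima}, and \citet{Nesterov} include an efficiency requirement. \citet{SP} construct strategy-proof and envy-free rules that improve on equal division, and \citet{BE} bound the probability with which such rules can give every agent their top choice. These papers consider ordinal mechanisms. We borrow from them the observation that two agents with a common upper contour set must receive it with equal probability. Our mechanisms may be cardinal, and we ask where they must be close to equal division. Our formula for two types is in the spirit of \citet{HR}, who show that dominant-strategy bilateral trading mechanisms are randomized posted prices.

Finally, we use discrepancy theory. \citet{MS} prove that consensus partitions up to $O(\sqrt n)$ goods exist. \citet{CLS} and \citet{MM} prove lower bounds, and the latter is tight. Our hard instance uses an idea of \citet{MM}: each kind of good comes in about $n/2$ copies, so that no bundle can hold its proportional share. We need a first-moment bound where they use a second-moment bound, so we replace their Hadamard matrix with a random sign matrix.

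\section{The Model}\label{sec:model}

A set $M$ of $m$ goods is to be divided among the agents $N=\{1,\dots,n\}$. For $y\in\R^M$ and $T\subseteq M$, write $y(T)=\sum_{g\in T}y(g)$ and $\|y\|=\max_{T\subseteq M}|y(T)|$. Let $e_g$ be the unit vector of good $g$, and $\one_T$ the indicator vector of $T$.

\paragraph{Agents.} Agent $i$ has a valuation $v_i\in\R_+^M$ and values a bundle $T$ at $v_i(T)$. An \emph{upper set} of $v_i$ is a set of the form $\{g:v_i(g)\ge v_i(h)\}$ with $h\in M$. A valuation is \emph{strict} if its entries are positive and distinct. A strict valuation induces a ranking of the goods, with the best good in position $1$.

\paragraph{Mechanisms.} An allocation is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. A mechanism maps each reported profile $v=(v_1,\dots,v_n)$ to a lottery over allocations. Let $x_i(v)\in[0,1]^M$ list the probabilities with which $i$ receives each good. Agent $i$'s \emph{trade} is the deviation from equal division,
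\[
z_i(v)=x_i(v)-\tfrac1n\one_M,\qquad\text{so that}\qquad \sum_{i\in N}z_i(v)=0.
\]
The mechanism is \emph{truthful} (in expectation) if $v_i\cdot z_i(v)\ge v_i\cdot z_i(v_i',v_{-i})$ for all $v$, $i$, and $v_i'$.

\paragraph{Fairness.} The mechanism is \emph{SD-envy-free} if, at every profile, $z_i(T)\ge z_j(T)$ for all $i,j$ and every upper set $T$ of $v_i$. It is \emph{EF$c$} if, in every allocation that it selects with positive probability and for all $i,j$, there is a set $S\subseteq A_j$ with $|S|\le c$ and $v_i(A_i)\ge v_i(A_j\setminus S)$. It is \emph{SD-EF1} if, in every such allocation, $|A_i\cap T|\ge|A_j\cap T|-1$ for all $i,j$ and every upper set $T$ of $v_i$.

\paragraph{Neutrality.} A mechanism is \emph{neutral} if relabeling the goods in the reports relabels the vectors $x_i$ in the same way. Any mechanism can be made neutral by drawing a uniformly random relabeling, running the mechanism, and undoing the relabeling. This preserves truthfulness, SD-envy-freeness, and every ex-post guarantee considered here. We may therefore assume neutrality when proving impossibility results.

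\section{Equal Division and Linear Rules}\label{sec:bench}

\subsection{Equal division}

\citet{MS} prove the following. There is a constant $C$ such that, for any $n$ additive valuations and any $k$, the goods can be partitioned into $P_1,\dots,P_k$ so that for every agent $i$ and all $j,j'$, some set $S\subseteq P_{j'}$ of at most $C\sqrt n$ goods satisfies $v_i(P_j)\ge v_i(P_{j'}\setminus S)$.

Take $k=n$ and assign the parts to the agents by a uniformly random bijection, as \citet{MT} do for a divisible cake. All trades are zero. This mechanism is therefore truthful and SD-envy-free, and it is EF$c$ with $c=C\sqrt n$.

\subsection{Linear rules}

Equal division is not the only truthful and SD-envy-free rule. Following \citet{SP}, fix weights $1/n\ge f_1\ge\dots\ge f_m\ge0$. Let $f^i(g)=f_t$ when $g$ is in position $t$ of agent $i$'s ranking, with ties broken in a fixed order, and set
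\[
z_i=f^i-\frac1n\sum_{j\in N}f^j .
\]
A truthful report places the largest weights on the agent's best goods, which gives both properties. Agents who disagree about positions $t$ and $t+1$ trade in proportion to $f_t-f_{t+1}$. These differences sum to at most $1/n$, so most of them are small when $m$ is large. We shall see that a similar constraint binds every truthful, SD-envy-free mechanism.

\section{How much envy must a truthful lottery leave?}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\ge100$ there is $m_0=n^{O(n)}$ with the following property. If $m\ge m_0$, every truthful and SD-envy-free mechanism selects with positive probability, at some profile, an allocation in which two agents $i,j$ satisfy
\[
v_i(A_j)-v_i(A_i)>\frac{\sqrt n}{700}\,\max_{g\in M}v_i(g).
\]
Consequently, the least $c$ such that a truthful, SD-envy-free, and EF$c$ mechanism exists for $n$ agents and every number of goods is $\Theta(\sqrt n)$.
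\end{theorem}

The proof is in Appendix~\ref{app:main}. Envy in Theorem~\ref{thm:main} is measured in units of the agent's most valuable good. The lower bound thus also applies to the weaker notion of \citet{BuTao}, under which goods may be added to the envious agent's bundle as well as removed from the envied one.

Theorem~\ref{thm:main} follows from a rigidity property. Label the goods $g_1,\dots,g_m$ and fix a length $L$ with $2\le L\le m$. A \emph{window} is a set $W=\{g_{k+1},\dots,g_{k+L}\}$, where $k\ge0$ is a multiple of $L$. A \emph{$W$-valuation} is a strict valuation that ranks $g_t$ in position $t$ whenever $g_t\notin W$. A \emph{$W$-profile} is a profile of $W$-valuations. At a $W$-profile, the agents' rankings of $W$ and their cardinal values for all goods are otherwise arbitrary.

\begin{theorem}\label{thm:window}
For every neutral, truthful, and SD-envy-free mechanism, there is a window $W$ of length $L$ such that
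\[
\|z_i(v)\|\le\frac{2L^3(2nL^2)^n}{\lfloor m/L\rfloor}
\qquad\text{for every $W$-profile $v$ and every }i\in N.
\]
\end{theorem}

The proof is in Appendix~\ref{app:window}. For fixed $n$ and $L$, the bound tends to zero as $m$ grows.

\begin{remark}
Neutrality cannot be dropped from Theorem~\ref{thm:window}, although Theorem~\ref{thm:main} does not assume it. Let $n=2$ and form the pairs $\{g_1,g_2\},\{g_3,g_4\},\dots$. If the agents rank a pair differently, each receives the good they prefer. Otherwise the pair is divided equally. This mechanism is truthful and SD-envy-free, and it permits large trades in every window of even length.
\end{remark}

\section{The case of two types}\label{sec:two}

Throughout this section the mechanism is neutral, truthful, and SD-envy-free, and all reports are strict. We first record two consequences of these assumptions.

\begin{lemma}\label{lem:basic}
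\begin{enumerate}
\item[(i)] If $T$ is an upper set of both $v_i$ and $v_j$, then $z_i(T)=z_j(T)$. In particular, agents with the same ranking have the same trade. If two rankings differ only by the transposition of adjacent goods $a$ and $b$, then the two trades differ by a multiple of $e_a-e_b$.
\item[(ii)] Suppose that the agents in $S\subseteq N$ have the same ranking, and let $u$ be a strict valuation with that ranking. Replacing all of their reports by $u$ does not decrease $u\cdot\sum_{i\in S}z_i$.
\end{enumerate}
\end{lemma}

Fix a group $S$ with $\emptyset\ne S\ne N$. The smallest possible disagreement between $S$ and the other agents concerns two adjacent goods. The resulting trade depends only on their position.

\begin{lemma}\label{lem:adj}
For each $t\in\{1,\dots,m-1\}$ there is $\delta_t^S\ge0$ with the following property. Suppose that the agents in $S$ have a common ranking with $a$ in position $t$ and $b$ in position $t+1$, and that all other agents have the same ranking with $a$ and $b$ transposed. Then $\sum_{i\in S}z_i=\delta_t^S(e_a-e_b)$.
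\end{lemma}

These numbers determine the gains from trade between two arbitrary types. Let $Y(u,u')$ be the total trade of $S$ when its members report $u$ and all other agents report $u'$. Call a pair of strict valuations $(u,u')$ \emph{regular} if at most one pair of goods is tied at each point of the segment joining them. Let $I(u,u')$ be the set of pairs $(a,b)$ with $u(a)>u(b)$ and $u'(a)<u'(b)$. Each such pair is tied at exactly one point of the segment, where it occupies two consecutive positions $t(a,b)$ and $t(a,b)+1$.

\begin{proposition}\label{prop:two}
Let $(u,u')$ be regular and let $d=u-u'$. Then
\begin{equation}\label{eq:two}
d\cdot Y(u,u')=\sum_{(a,b)\in I(u,u')}\delta^S_{t(a,b)}\,\bigl(d(a)-d(b)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\sum_{t=1}^{m-1}\delta_t^S\le1 .
\end{equation}
\end{proposition}

\textit{Proof sketch.} Along the segment, SD-envy-freeness makes each group behave as a single truthful agent. Adding the envelope formulas of the two groups yields an integral equation for $d\cdot Y$, whose only solution is \eqref{eq:two}. For \eqref{eq:sum}, move one good from the bottom of a ranking to the top. It passes through every position, and $S$ cannot gain more than one unit of it. The full argument is in Appendix~\ref{app:two}.

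\section{Envy-freeness up to one good}\label{sec:ef1}

The constant in Theorem~\ref{thm:main} is small, so the theorem rules out EF1 only when $n$ is large. Applying Theorem~\ref{thm:window} to specific instances gives better thresholds. The first result determines when the exact guarantee of \citet{AFSV} is compatible with truthfulness.

\begin{proposition}\label{prop:sd}
A truthful, SD-envy-free, and SD-EF1 mechanism exists for $n$ agents and every number of goods if and only if $n\le2$.
\end{proposition}

The positive part is due to \citet{BuTao}. The second result requires EF1 only with respect to the reported values.

\begin{proposition}\label{prop:ef1}
If $n\ge32$ is even and $m$ is sufficiently large, no mechanism is truthful, SD-envy-free, and EF1.
\end{proposition}

The proofs are in Appendices~\ref{app:sd} and~\ref{app:ef1}.

\section{Concluding Remarks}\label{sec:conc}

Among SD-envy-free mechanisms, requiring truthfulness raises worst-case ex-post envy from one good to $\Theta(\sqrt n)$ goods. No use of cardinal information improves on this order, because every such mechanism is nearly equal division on some window of the ranking.

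Three questions remain. First, our proof uses SD-envy-freeness in an essential way, through Lemma~\ref{lem:basic}. It does not decide whether truthfulness and EF1 are compatible when ex-ante fairness is dropped, or is required only for the reported cardinal values. Second, we do not know the smallest $n$ for which the conclusion of Proposition~\ref{prop:ef1} holds. Third, our lower bound uses $n^{O(n)}$ goods, and we do not know whether polynomially many suffice.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
For (i), apply SD-envy-freeness to $T$ in both directions. A vector is determined by its sums over the $m$ upper sets of a strict ranking, so equal rankings give equal trades. If the rankings differ by the transposition of adjacent goods $a$ and $b$, they share all upper sets but one. The difference of the trades then vanishes outside $\{a,b\}$ and sums to zero on $\{a,b\}$.

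For (ii), replace the reports one at a time. By (i), all members of $S$ have the same trade at every stage. When a member switches to $u$, truthfulness for an agent with valuation $u$ implies that the $u$-value of this common trade does not fall.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:adj}}

\begin{proof}
Let $y=\sum_{i\in S}z_i$. By Lemma~\ref{lem:basic}(i), each member of $S$ has trade $y/|S|$ and each other agent has trade $-y/(n-|S|)$. These trades differ by a multiple of $e_a-e_b$, so $y=\delta(e_a-e_b)$ for some $\delta$. SD-envy-freeness, applied to the top $t$ goods of a member of $S$, gives $\delta\ge0$.

Suppose that one agent changes their valuation but not their ranking, and that $\delta$ becomes $\delta'$. If the agent is in $S$, both valuations strictly prefer a larger $\delta$. If not, both strictly prefer a smaller one. In either case, the two truthfulness constraints give $\delta=\delta'$. Thus $\delta$ depends only on $S$, $t$, and the ranking. By neutrality, it does not depend on the ranking.
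\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}\label{app:two}

\begin{proof}
Let $u_\theta=u'+\theta d$ for $\theta\in[0,1]$. Removing the finitely many points at which $u_\theta$ has a tie splits $[0,1]$ into intervals, which we call \emph{cells}. The ranking is constant on each cell. By regularity, the rankings of neighboring cells differ by one adjacent transposition. For $\theta$ and $\theta'$ in cells, write
\[
Y_{\theta,\theta'}=Y(u_\theta,u_{\theta'}),\qquad F(\theta,\theta')=d\cdot Y_{\theta,\theta'} .
\]
The entries of $Y_{\theta,\theta'}$ lie in $[-1,1]$, so $|F|\le\|d\|_1$. If $\theta$ and $\theta'$ lie in the same cell, all agents have the same trade, and hence $Y_{\theta,\theta'}=0$.

\paragraph{First Step.} Fix $\theta'$ and let $U(\theta)=u_\theta\cdot Y_{\theta,\theta'}$. We claim that
\begin{equation}\label{eq:env}
U(\theta)=\int_{\theta'}^{\theta}F(s,\theta')\,ds .
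\end{equation}
For $\theta_1,\theta_2$ in the same cell, Lemma~\ref{lem:basic}(ii) gives
\[
U(\theta_2)\ge u_{\theta_2}\cdot Y_{\theta_1,\theta'}=U(\theta_1)+(\theta_2-\theta_1)F(\theta_1,\theta').
\]
On each cell, $U$ is therefore convex with subgradient $F(\cdot,\theta')$, and its increments are integrals of that subgradient. Since $U(\theta')=0$, it remains to show that $U$ does not jump between cells.

Let $a$ and $b$ be tied at $\tau$, and let $\eta>0$ be small. Switch the members of $S$ from $u_{\tau-\eta}$ to $u_{\tau+\eta}$ one at a time. At every stage, their trades differ from one another by multiples of $e_a-e_b$, by Lemma~\ref{lem:basic}(i). Since $u_\tau(a)=u_\tau(b)$, the number $u_\tau\cdot z_i$ is the same for all $i\in S$. If the switching agent's trade changes from $z$ to $z'$, truthfulness gives
\[
(u_\tau+\eta d)\cdot(z'-z)\ \ge\ 0\ \ge\ (u_\tau-\eta d)\cdot(z'-z).
\]
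Hence $|u_\tau\cdot(z'-z)|\le\eta\|d\|_1$, and each switch moves the common number by at most this amount. It follows that
\[
\bigl|u_\tau\cdot(Y_{\tau+\eta,\theta'}-Y_{\tau-\eta,\theta'})\bigr|\le n^2\eta\|d\|_1 .
\]
Thus $|U(\tau+\eta)-U(\tau-\eta)|\le(n^2+2)\eta\|d\|_1$, which tends to zero with $\eta$. This proves \eqref{eq:env}.

\paragraph{Second Step.} The same argument applies to the group $N\setminus S$, whose total trade is $-Y_{\theta,\theta'}$. It gives
\[
-u_{\theta'}\cdot Y_{\theta,\theta'}=\int_{\theta'}^{\theta}F(\theta,s)\,ds .
\]
Adding this to \eqref{eq:env}, we obtain, for $\theta'<\theta$,
\begin{equation}\label{eq:int}
(\theta-\theta')F(\theta,\theta')=\int_{\theta'}^{\theta}\bigl[F(s,\theta')+F(\theta,s)\bigr]\,ds .
\end{equation}

\paragraph{Third Step.} Let $H(\theta,\theta')$ be the sum of the terms on the right of \eqref{eq:two} whose tie point lies between $\theta'$ and $\theta$. For $s$ in a cell and $\theta'<s<\theta$, we have $H(s,\theta')+H(\theta,s)=H(\theta,\theta')$. So $H$ satisfies \eqref{eq:int}, and so does $D=F-H$.

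We show that $D(\theta,\theta')=0$ by induction on the number of tie points between $\theta'$ and $\theta$. With no tie point, $F=H=0$. With one, $F=H$ by Lemma~\ref{lem:adj}. Now fix two cells $J'<J$ separated by at least two tie points. Let $\lambda>0$ be the total length of the cells between them, and let $\bar D<\infty$ be the supremum of $|D|$ on $J\times J'$.

Take $\theta\in J$, $\theta'\in J'$, and $s$ between them. By the induction hypothesis, $D(s,\theta')=0$ unless $s\in J$, and $D(\theta,s)=0$ unless $s\in J'$. Equation \eqref{eq:int} then gives
\[
(\theta-\theta')\,|D(\theta,\theta')|\le(\theta-\theta'-\lambda)\,\bar D .
\]
Since $\theta-\theta'\le1$, we get $\bar D\le(1-\lambda)\bar D$, so $\bar D=0$. Setting $\theta=1$ and $\theta'=0$ proves \eqref{eq:two}.

\paragraph{Final Step.} Let $u$ and $u'$ differ only in the value of a good $a$, which $u$ ranks first and $u'$ ranks last. This pair is regular, $d$ is a positive multiple of $e_a$, and each position $t\in\{1,\dots,m-1\}$ appears exactly once in \eqref{eq:two}. Hence $\sum_t\delta_t^S=Y(u,u')(a)\le1$.
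\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}\label{app:window}

\begin{proof}
By \eqref{eq:sum}, the sum of $\delta_t^S$ over all $S$ and $t$ is at most $2^n$. There are $\lfloor m/L\rfloor$ disjoint windows. So some window $W=\{g_{k+1},\dots,g_{k+L}\}$ satisfies
\[
\delta_t^S\le\bar\delta:=\frac{2^n}{\lfloor m/L\rfloor}
\qquad\text{for all $S$ and all $t$ with }k<t<k+L .
\]
Let $K=\{g_1,\dots,g_k\}$.

At a $W$-profile, the set $\{g_1,\dots,g_t\}$ is an upper set of every agent when $1\le t\le k$ or $t\ge k+L$. All trades agree on such a set and sum to zero, so they all vanish on it. Hence every trade $z$ is zero outside $W$ and satisfies $z(W)=0$. For any such vector, $\|z\|=\|z\|_1/2$. Therefore
\begin{equation}\label{eq:norm}
\begin{gathered}
\text{if $|z(T)|\le\eta$ for all initial segments $T$ of some ordering of $W$,}\\
\text{then $\|z\|\le L\eta$.}
\end{gathered}
\end{equation}
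Let $W_t=\{g_{k+1},\dots,g_{k+t}\}$. Call a $W$-valuation \emph{forward} if it ranks $W$ in the order $g_{k+1},\dots,g_{k+L}$, and \emph{backward} if it ranks $W$ in the reverse order.

\paragraph{First Step.} Suppose that every agent is forward or backward. We claim that $\|z_i\|\le\varepsilon_0:=2L^3\bar\delta$ for all $i$.

Let $S$ be the set of forward agents. If $S$ is empty or equals $N$, all trades are zero. Otherwise, let $y$ be the total trade of $S$, so that each individual trade is $y/|S|$ or $-y/(n-|S|)$. SD-envy-freeness gives $y(W_t)\ge0$ for all $t$. Moreover,
\[
y=\sum_{t=1}^{L-1}y(W_t)\,(e_{g_{k+t}}-e_{g_{k+t+1}}),
\qquad\text{so}\qquad
\|y\|\le\sigma(y):=\sum_{t=1}^{L-1}y(W_t).
\]

Choose $\gamma_1,\dots,\gamma_{L-1}\in[1,2]$ linearly independent over the rationals. Choose a forward valuation $u$ and a backward valuation $u'$ that agree outside $W$, with
\[
u(g_{k+t})-u(g_{k+t+1})=\gamma_t,\qquad u'(g_{k+t+1})-u'(g_{k+t})=1 .
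\]
For $s<t$, the goods $g_{k+s}$ and $g_{k+t}$ are tied under $u'+\theta(u-u')$ when $\theta=1/(1+\bar\gamma)$, where $\bar\gamma$ is the average of $\gamma_s,\dots,\gamma_{t-1}$. These averages are distinct, and no other ties occur. So $(u,u')$ is regular.

Replace the reports of $S$ by $u$, and call its new total trade $y'$. Then replace the other reports by $u'$, and call the total trade of $S$ now $y''=Y(u,u')$. Each $\tilde y\in\{y,y',y''\}$ satisfies
\[
\sigma(\tilde y)\le u\cdot\tilde y\le2\sigma(\tilde y),\qquad -u'\cdot\tilde y=\sigma(\tilde y).
\]
Lemma~\ref{lem:basic}(ii), applied to $S$ and then to $N\setminus S$, gives $u\cdot y\le u\cdot y'$ and $\sigma(y')\le\sigma(y'')$. Hence
\[
\sigma(y)\le u\cdot y'\le2\sigma(y'')\le(u-u')\cdot y'' .
\]
By \eqref{eq:two}, the last expression is a sum of $\binom L2$ terms, each at most $3L\bar\delta$. This proves the claim.

\paragraph{Second Step.} We show by induction on $q$ that all trades have norm at most $(nL^2)^q\varepsilon_0$ at every $W$-profile in which exactly $q$ agents are neither forward nor backward. The case $q=0$ is the first step. Let $v$ be such a profile with $q\ge1$, let $i$ be one of the $q$ agents, and put $\varepsilon=(nL^2)^{q-1}\varepsilon_0$.

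Let $w\in[0,1]^M$ be a forward or backward valuation. Truthfulness for an agent with valuation $w$, together with the induction hypothesis, gives
\[
w\cdot z_i(v)\le w\cdot z_i(w,v_{-i})\le\|z_i(w,v_{-i})\|\le\varepsilon .
\]
Forward valuations come arbitrarily close to $\one_{K\cup W_t}$, and backward valuations come arbitrarily close to $\one_{K\cup(W\setminus W_t)}$. At the profile $v$, we therefore have $z_i(W_t)\le\varepsilon$ and $-z_i(W_t)\le\varepsilon$ for every $t$. By \eqref{eq:norm}, $\|z_i\|\le L\varepsilon$.

Now let $T$ be an initial segment of agent $i$'s ranking of $W$. Since $K\cup T$ is an upper set of $v_i$, every agent $j$ has $z_j(T)\le z_i(T)\le L\varepsilon$. These $n$ numbers sum to zero, so $|z_j(T)|\le nL\varepsilon$ for all $j$. By \eqref{eq:norm}, $\|z_j\|\le nL^2\varepsilon$. This completes the induction, and $q\le n$ gives the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

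We use a standard fact about random sign matrices.

\begin{lemma}\label{lem:signs}
If $r\ge50p$, there are $h_1,\dots,h_r\in\{-1,1\}^p$ such that $\sum_{\ell=1}^r|h_\ell\cdot y|\ge r\|y\|_2/4$ for all $y\in\R^p$.
\end{lemma}

\begin{proof}
Draw $h,h_1,\dots,h_r$ independently and uniformly. For a unit vector $y$, we have $\E(h\cdot y)^2=1$ and $\E(h\cdot y)^4\le3$. H\"older's inequality then gives $\E|h\cdot y|\ge1/\sqrt3$. Let $\xi_1,\dots,\xi_r$ be independent uniform signs. The symmetrization and contraction inequalities \citep[Lemmas 26.2 and 26.9]{SSBD} give, with suprema over unit vectors,
\begin{align*}
\E\sup_y\Bigl(\E|h\cdot y|-\frac1r\sum_\ell|h_\ell\cdot y|\Bigr)
&\le\frac2r\,\E\sup_y\sum_\ell\xi_\ell\,|h_\ell\cdot y|\\
&\le\frac2r\,\E\Bigl\|\sum_\ell\xi_\ell h_\ell\Bigr\|_2\le2\sqrt{p/r}.
\end{align*}
Since $1/\sqrt3-2/\sqrt{50}>1/4$, some realization has the required property.
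\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the mechanism is neutral. Let $r=\lfloor n/2\rfloor$, $p=\lfloor n/100\rfloor$, $L=pr$, and $\varepsilon=10^{-4}$. Since $L\le n^2$, the bound in Theorem~\ref{thm:window} is at most $\varepsilon$ for all $m\ge m_0$, for some $m_0=n^{O(n)}$. Let $W$ be the window given by that theorem, and let $K$ be the set of goods that precede it.

Split $W$ into groups $G_1,\dots,G_p$ of $r$ goods each. For $h\in\{-1,1\}^p$, define
\begin{equation}\label{eq:T}
T(h)=K\cup\bigcup_{\alpha:\,h_\alpha=1}G_\alpha .
\end{equation}
With $h_1,\dots,h_r$ as in Lemma~\ref{lem:signs}, set $T_{2\ell-1}=T(h_\ell)$ and $T_{2\ell}=T(-h_\ell)$. If $n$ is odd, set $T_n=T_1$. Give each agent $i$ a $W$-valuation $v_i\in(0,1]^M$ with $\|v_i-\one_{T_i}\|_1\le\varepsilon$.

Fix any allocation, and define
\[
D_{ij}=|A_j\cap T_i|-\frac{|T_i|}{n},\qquad y_j=\Bigl(|A_j\cap G_\alpha|-\frac rn\Bigr)_{\alpha=1}^p .
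\]
Since $r/n\in[1/3,1/2]$, every entry of $y_j$ has absolute value at least $1/3$. Hence $\|y_j\|_2\ge\sqrt p/3$. We also have $D_{2\ell-1,j}-D_{2\ell,j}=h_\ell\cdot y_j$. For every $j$, therefore,
\[
\sum_{i=1}^{2r}|D_{ij}|\ge\sum_{\ell=1}^r|h_\ell\cdot y_j|\ge\frac{r\sqrt p}{12}.
\]
All goods are allocated, so $\sum_jD_{ij}=0$. It follows that $\max_jD_{ij}\ge\frac1{2n}\sum_j|D_{ij}|$. Thus every allocation satisfies
\[
\frac1{2r}\sum_{i=1}^{2r}\max_jD_{ij}\ge\frac{\sqrt p}{48}.
\]

Under the lottery selected at $v$, we have $\E D_{ii}=z_i(T_i)\le\varepsilon$. So some allocation in its support has agents $i,j$ with $D_{ij}-D_{ii}\ge\sqrt p/48-\varepsilon$. In that allocation,
\[
v_i(A_j)-v_i(A_i)\ge\frac{\sqrt p}{48}-2\varepsilon\ge\frac{\sqrt n}{679}-2\varepsilon>\frac{\sqrt n}{700},
\]
where we used $p\ge n/200$ and $n\ge100$. No good is worth more than $1$, so the first claim follows. In particular, EF$c$ requires $c>\sqrt n/700$. The matching upper bound is the mechanism of Section~\ref{sec:bench}.
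\end{proof}

\subsection{Proof of Proposition~\ref{prop:sd}}\label{app:sd}

\begin{proof}
The case $n=1$ is trivial. For $n=2$, break ties arbitrarily and pair the goods in positions $2t-1$ and $2t$ of each agent's ranking, for every $t$. The union of these two matchings is bipartite, so there is a partition into two bundles that splits every pair. Assign the bundles by a fair coin. All trades are zero, and both outcomes are SD-EF1.

Let $n\ge3$, and suppose that a neutral mechanism has all three properties. Take $L=2n$ and $\varepsilon<1/(n(n+1))$. For $m$ large, Theorem~\ref{thm:window} gives a window $W$ on which all trades have norm at most $\varepsilon$. Let $K$ be the set of goods that precede $W$. Its size is a multiple of $n$.

Choose $B\subseteq W$ with $|B|=n+1$, and distinct goods $a_1,\dots,a_4\in B$. Consider a $W$-profile in which every agent ranks $B$ above $W\setminus B$ and, within $B$:
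\begin{itemize}
\item agent $1$ ranks $a_1$ last and $a_3$ next to last;
\item agent $2$ ranks $a_3$ first, $a_1$ second, and $a_2$ last;
\item agents $3,\dots,n$ rank $a_3$ last and $a_4$ next to last.
\end{itemize}
By SD-EF1, every agent receives exactly $|K|/n$ goods of $K$. The SD-EF1 inequalities therefore hold for the initial segments of each agent's ranking of $B$. In particular, every agent receives at least one of their top $n$ goods in $B$, since otherwise some other agent would hold two of them.

The expected number of such goods is at most $1+\varepsilon$. So with probability at least $1-n\varepsilon$, every agent receives exactly one. Agent $1$ receives $a_3$ with probability at least $1/n-\varepsilon>n\varepsilon$. Fix an allocation in the support in which both events occur.

One agent holds two goods of $B$, which we call the pair, and every other agent holds one. The pair contains the good that its holder ranks last in $B$. If agent $1$ holds the pair, it is $\{a_1,a_3\}$. These are agent $2$'s top two goods in $B$, which violates SD-EF1.

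So agent $1$ holds only $a_3$. The pair must contain $a_1$, since otherwise agent $1$ ranks both of its goods above $a_3$. Its holder cannot be one of the agents $3,\dots,n$, because it does not contain $a_3$. Hence agent $2$ holds $\{a_1,a_2\}$. Then $a_4$ is the only good of $B$ held by some agent $j\ge3$. That agent ranks both $a_1$ and $a_2$ above $a_4$, which violates SD-EF1.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ef1}}\label{app:ef1}

\begin{proof}
Suppose that a neutral mechanism has all three properties. Take $L=8n$ and $\varepsilon<1/n$. For $m$ large, let $W$ be a window on which all trades have norm at most $\varepsilon$, and let $K$ be the set of goods that precede it. Split $W$ into $16$ groups $G_\alpha$ of $n/2$ goods each, and define $T(h)$ by \eqref{eq:T}.

Let $\mathcal H$ consist of the rows of the Sylvester Hadamard matrix of order $16$ and their negatives. Each $h\in\mathcal H$ has $0$, $8$, or $16$ positive entries, so $n$ divides $|T(h)|$. Assign a vector $h^i\in\mathcal H$ to each agent $i$, using all $32$ vectors. Give agent $i$ a $W$-valuation $v_i\in(0,1]^M$ with $\|v_i-\one_{T(h^i)}\|_1\le\varepsilon$.

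For any allocation, define the integers $D_j(h)=|A_j\cap T(h)|-|T(h)|/n$. They satisfy $\sum_jD_j(h)=0$. EF1 implies $D_j(h^i)\le D_i(h^i)+1+\varepsilon$, and hence $D_j(h^i)\le D_i(h^i)+1$, for all $i,j$. It follows that $D_i(h^i)\ge0$, since otherwise the sum over $j$ would be negative.

We also have $\E\sum_iD_i(h^i)\le n\varepsilon<1$. So some allocation in the support has $D_i(h^i)=0$ for all $i$. In that allocation, $D_j(h)\le1$ for all $j$ and all $h\in\mathcal H$.

Let $y_j=(|A_j\cap G_\alpha|-\tfrac12)_{\alpha=1}^{16}$. Then
\[
D_j(h)=\mu_j+\tfrac12\,h\cdot y_j,
\qquad\text{where}\qquad
\mu_j=|A_j\cap K|-\frac{|K|}{n}+\frac12\sum_\alpha y_{j\alpha}.
\]
Since $\sum_j\mu_j=0$, some $j$ has $\mu_j\ge0$. For this $j$, the inequalities $D_j(\pm h)\le1$ give $|h\cdot y_j|\le2(1-\mu_j)\le2$ for every row $h$. The rows are orthogonal, so
\[
\sum_{\text{rows }h}(h\cdot y_j)^2=16\,\|y_j\|_2^2\ge64 .
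\]
This forces $|h\cdot y_j|=2$ for all $16$ rows, and $\mu_j=0$. But then $D_j(h^j)=\pm1$, which contradicts $D_j(h^j)=0$.
\end{proof}

\end{document}
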